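\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Lipschitz maps of almost maximal degree]{Lipschitz maps of almost maximal degree between hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from a closed surface of genus $g$ to one of genus $h\geq 2$ has degree at most $(g-1)/(h-1)$. For a fixed target, we show that every hyperbolic surface with systole at least $\epsilon$ admits maps of all degrees up to $1-\delta$ times this bound, with a Lipschitz constant independent of the genus. Consequently, any sequence of thick surfaces of growing genus computes the simplicial norm of a two-dimensional homology class by uniformly Lipschitz maps.
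\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite[Chapter 2]{Gr2} raised the problem of finding the largest degree of an $L$--Lipschitz map between two given closed Riemannian manifolds. It has mostly been studied for fixed manifolds and large $L$, see \cite{BGM}. For two fixed hyperbolic surfaces and large $L$, the answer is Kneser's topological bound \cite{Kn}. What remains is the case where $L$ and the target are fixed and the genus of the domain grows.

In this paper we show that Kneser's bound is still the answer to first order, uniformly over the thick part of moduli space.

\subsection{Degree and Lipschitz constant}

Let $S$ be a closed oriented hyperbolic surface of genus $h$. Denote by $\mathcal M_g^\epsilon$ the set of closed oriented hyperbolic surfaces of genus $g$ with systole at least $\epsilon$. Let $D_L(X,S)$ be the largest degree of an $L$--Lipschitz map $X\to S$. Kneser's bound is $D_L(X,S)\leq (g-1)/(h-1)$.

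We prove that for all $\epsilon,\delta>0$ there is a constant $L=L(S,\epsilon,\delta)$ such that every $X\in\mathcal M_g^\epsilon$, in every genus, admits an $L$--Lipschitz map to $S$ of any degree $d$ with
$$|d|\leq(1-\delta)\frac{g-1}{h-1}.$$
This is Theorem \ref{thm:main}. In particular,
$$\lim_{L\to\infty}\ \liminf_{g\to\infty}\ \inf_{X\in\mathcal M_g^\epsilon}\frac{D_L(X,S)}{g-1}=\frac1{h-1}.$$
Corollary \ref{cor:norm} extends this formula to two-dimensional homology classes in any closed Riemannian manifold.

\subsection{Relationship with coverings}

Kneser's bound is attained by coverings. By the Ehrenpreis conjecture, proved by Kahn and Markovic \cite{KM} and made effective by Luo \cite{Luo}, some finite cover of $X$ is almost isometric to a cover of $S$. This does not give a map from $X$ itself. The best bound for $X$ itself that we know in the literature comes from the theorem of Rafi and Tao \cite{RT} that $\mathcal M_g^\epsilon$ has diameter $O(\log(g/\epsilon))$. It gives a Lipschitz constant which is a power of $g$.

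The closest earlier work is by Fletcher, Kahn and Markovic \cite{FKM}. For $S$ of genus two, their Question 1.7 asks whether every surface of large injectivity radius lies within bounded Teichm\"uller distance of a cover of $S$. Their arguments show that such a bound can be neither arbitrarily small nor independent of $S$. A positive answer for a fixed $S$ would give uniformly bi-Lipschitz immersions of degree $g-1$.

We do not settle that question. Our theorem is an approximate and one-sided form of a positive answer, valid for every target and on the whole thick part. It loses a fraction $\delta$ of the degree, and the maps are not immersions.

\subsection{The construction}

We divide $X$ into regions corresponding to the pairs of pants of $S$. A region is mapped to a pair of pants by a three-colouring, as in Alexander's construction of branched coverings \cite{Al}. The difficulty is that adjacent regions wind around their common cuff at different rates. The boundary curves are long, so the difference accumulates.

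We therefore separate the regions by subsurfaces which are mapped into the cuffs, and carry the difference through these subsurfaces as a bounded flow. They must cross every cut in proportion to its size. They must also have small Euler characteristic, since they contribute nothing to the degree. The sparsification theorem of Batson, Spielman and Srivastava \cite{BSS} gives both properties.

We also use three standard combinatorial devices: tree-cotree decompositions \cite{Ep}, the loops which separate a subgraph from its dual \cite{BKW}, and the exchange moves on these loops \cite{Bo}.

\subsection{Open questions}

We do not know whether $\delta=0$ is allowed in Theorem \ref{thm:main}. For $h=2$, this is the question of \cite{FKM} for Thurston's Lipschitz metric. We have not tried to optimize the dependence of $L$ on $\delta$.

\section{Ribbon graphs}

\subsection{Bounded geometry}

All surfaces are compact and oriented. Hyperbolic surfaces are connected, while other surfaces need not be. The word \emph{bounded} refers to a constant which may depend on the named parameters, such as $K,T,\Sigma,\delta$, but never on the number of cells.

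A decomposition of a surface into polygons, with bounded vertex degrees and boundedly many sides for each polygon, determines a path metric up to bounded bi-Lipschitz equivalence. Every subsurface below is obtained by drawing a bounded number of arcs in each cell. Only finitely many patterns occur in a cell, so the refined decomposition gives a boundedly equivalent metric. Subsurfaces carry their own path metrics, and different components are at infinite distance.

Graphs may have loops and multiple edges. The letter $T$ denotes a positive integer.

\begin{lemma}\label{lem:forest}
A graph with $n$ vertices, $c$ components and degrees at most $\Delta\geq1$ has a spanning forest consisting of at most $n/T+c$ trees, each with at most $\Delta T$ vertices.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in each component. Repeatedly cut off a smallest subtree of descendants with at least $T$ vertices. It has at most $1+\Delta(T-1)$ vertices. In each component, at most one tree with fewer than $T$ vertices is left.
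\end{proof}

The thickening of a ribbon graph $G=(V,E)$ has a disk for each vertex and a band for each edge. Its boundary components are the \emph{faces}. Write $v,e,f$ for the numbers of vertices, edges and faces. A \emph{corner} is an arc of the boundary of a vertex disk between consecutive ends of bands. There are $2e$ corners.

\begin{definition}
We use three types of ribbon graphs, each with an associated surface $Y(G)$.
\begin{enumerate}
\item[(0)] In type $0$, the surface $Y(G)$ is the thickening with every face capped by a disk.
\item[(1)] In type $1$, it is the thickening, and every face has label $1$.
\item[(2)] In type $2$, it is the thickening, every face has label $1$ or $2$, and every band has one side of each label.
\end{enumerate}
We call $G$ $K$--bounded if its degrees and, in type $0$, the lengths of its faces are at most $K$.
\end{definition}

In the rest of this section $G$ is $K$--bounded and has no isolated vertex.

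\subsection{Loops}

For $F\subset E$, let $N(F)$ be a thin regular neighbourhood of the subgraph $(V,F)$ in the interior of $Y(G)$. Its boundary components are the \emph{loops of $F$}. Each corner is followed by exactly one loop, and the \emph{length} of a loop is its number of corners.

At every edge the loops have two \emph{strands}. They run along the two sides of the band if the edge is in $F$, and across its two ends otherwise. Suppose that one edge is added to $F$ or removed from it. If its strands lie on different loops, these loops merge. Otherwise, by orientability, their loop splits in two, and each part contains one of the new strands.

\begin{lemma}\label{lem:partition}
Let $p_0,p_1$ be positive integers. There are a partition $E=E_0\sqcup E_1$ and disjoint subsets of $E$, called blocks, such that:
\begin{enumerate}
\item $E_0$ has at most $v+f+2e/T$ loops;
\item there are at most $e/T+v$ blocks, each of bounded diameter, and they contain all but at most $T(v+f)$ edges;
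\item for every block $Q$, the numbers $|Q\cap E_0|/p_0$ and $|Q\cap E_1|/p_1$ differ by at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We grow two disjoint sets $D_0,D_1\subset E$, initially empty. Call the loops of $D_0$ \emph{lower}, and the loops of $E\setminus D_1$ \emph{upper}. The two systems differ only at the edges outside $D_0\cup D_1$. A loop is \emph{short} if its length is less than $T$.

Some edges and corners will be \emph{frozen}. An edge is \emph{active} if it is neither frozen nor in $D_0\cup D_1$. No active edge will be adjacent to a frozen corner, and the frozen corners will form a union of loops in both systems. Put
$$\Phi=\#\{\text{short lower loops}\}+\#\{\text{unfrozen short upper loops}\}.$$
Initially $\Phi\leq v+f$.

An \emph{$i$--move} starts by adding an active edge to $D_i$. This changes only the lower system if $i=0$, and only the upper system if $i=1$. If $\Phi$ increases, then a loop has split and one of its parts, $\lambda$, is short. We repair $\lambda$ as follows.

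\textbf{Case 1.} Some active edge has exactly one strand on $\lambda$. Add it to $D_i$. Then $\lambda$ merges with another loop, and $\Phi$ decreases.

\textbf{Case 2.} There is no such edge. Freeze the corners of $\lambda$ and the active edges adjacent to them. These edges have both strands on $\lambda$, so the corners of $\lambda$ form a union of short loops in each system. At least one short upper loop becomes frozen, and $\Phi$ decreases.

If $\Phi$ is still larger than before the move, then both parts of the split loop were short and the second has not been touched. Repair it too. Thus a complete move does not increase $\Phi$. It adds at most three edges to $D_i$, all within bounded distance of the first.

Apply Lemma \ref{lem:forest} to the $4$--valent graph whose vertices are the edges of $G$ and whose edges are the corners. This divides $E$ into at most $e/T+v$ groups of bounded diameter. Treat the groups one after another. While the current group contains an active edge, start a move at such an edge. The edges added to $D_0\cup D_1$ during these moves form the block $Q$ of the group. Use a $0$--move when $|Q\cap D_0|/p_0\leq|Q\cap D_1|/p_1$, and a $1$--move otherwise.

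At the end put $E_0=D_0$ and $E_1=E\setminus D_0$. Property (3) follows from the rule for choosing moves. There are at most $\Phi\leq v+f$ short lower loops and at most $2e/T$ other lower loops, which gives (1). Each use of Case 2 freezes at most $T$ edges and at least one short lower loop, which never changes again. So Case 2 occurs at most $v+f$ times. Every edge outside the blocks is frozen, and (2) follows.
\end{proof}

\subsection{Dual subsurfaces}

For $F\subset E$, let $N^*(F)$ be the union of thin neighbourhoods of the cocores of the bands in $F$ with the caps, in type $0$, or with a collar of $\partial Y(G)$, in types $1$ and $2$. It is disjoint from $N(E\setminus F)$. If $G$ has type $b$, give the label $b+1$ to the boundary components of $N^*(F)$ in the interior of $Y(G)$.

A \emph{cross} in a surface with labelled boundary is a properly embedded star with four arms, of bounded length, whose endpoints have labels $1,3,2,3$ in cyclic order.

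\begin{lemma}\label{lem:dual}
If $G$ has type $b\in\{0,1\}$, then $N^*(F)=Y(G^*)$ for a ribbon graph $G^*$ of type $b+1$ with bounded degrees and at most $2e/T+f$ vertices. The edges of $G^*$ consist of one copy of each edge of $F$, at bounded distance from it, and at most $2e/T+f$ additional edges.

If $G$ has type $2$, then $N^*(F)$ contains a cross in each band of $F$.
\end{lemma}

\begin{proof}
In type $0$, take the subgraph of the dual graph with edge set $F$. In type $2$, take the cocore together with a short arc across it.

In type $1$, take the core circles of the collar, with a vertex on each side of each band. Join the two vertices of every band in $F$ by its cocore, and contract these cocores. The result is a spine of $N^*(F)$ with at most $2e$ vertices and at most $f$ components. It has one $4$--valent vertex for each edge of $F$, and its other vertices are $2$--valent. Each of its $2e$ edges has label $1$ on one side and label $2$ on the other.

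Contract a forest given by Lemma \ref{lem:forest} to obtain $G^*$. A tree containing $k$ of the $4$--valent vertices becomes a vertex of degree $2k+2$. In an Eulerian orientation of $G^*$ it has $k+1$ outgoing edges. Match $k$ of them with the corresponding edges of $F$.
\end{proof}

\section{Flows and maps to a circle}

All chains are cellular and have integer coefficients. A chain is \emph{bounded} if its coefficients are.

\begin{theorem}[Batson--Spielman--Srivastava \cite{BSS}, with $d=4$]\label{thm:bss}
Every weighted graph on $n$ vertices has a reweighted subgraph with at most $4n$ edges whose Laplacian quadratic form lies between $1$ and $9$ times that of the original graph.
\end{theorem}

\begin{lemma}\label{lem:flow}
A graph with $n$ vertices and degrees at most $\Delta$ has a set $A$ of at most $4n$ edges with the following property. Every $1$--chain with coefficients at most $M$ in absolute value has the same boundary as a $1$--chain supported on $A$ with coefficients at most $9\Delta M$ in absolute value.
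\end{lemma}

\begin{proof}
We may take $M$ to be an integer. Ignore loops, and regard parallel edges as one weighted edge. Let $A$ contain one representative of each edge chosen by Theorem \ref{thm:bss}. Evaluating the quadratic forms at the indicator function of a vertex shows that the new weights are at most $9\Delta$.

Now evaluate them at the indicator function of a set $W$ of vertices. The number of edges leaving $W$ is at most $9\Delta$ times the number $a(W)$ of edges of $A$ leaving $W$. Hence the boundary of the given chain has total coefficient at most $9\Delta M\,a(W)$ on $W$, in absolute value. The integral max-flow min-cut theorem gives the required chain.
\end{proof}

We say that a subsurface $Z\subset Y$ \emph{conducts} if every bounded $1$--chain in $Y$ with boundary in $Z$ has the same boundary as a bounded $1$--chain in $Z$. The second bound may depend on the first.

\begin{lemma}\label{lem:conduct}
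Let $\Gamma\subset Y$ be a graph of bounded degree, with edges of bounded length, whose inclusion is a quasi-isometry with bounded constants. Let $A$ be a set of edges such that every bounded $1$--chain in $\Gamma$ has the same boundary as a bounded $1$--chain in $A$. Suppose that $Z$ contains $A$ and all vertices of $\Gamma$, and that every point of $Z$ is joined to such a vertex by a path of bounded length in $Z$. Then $Z$ conducts.
\end{lemma}

\begin{proof}
Join each vertex of $Y$ to a vertex of $\Gamma$ by a path of bounded length, using a path in $Z$ for the vertices of $Z$. Replace each edge of the given chain by a path of bounded length in $\Gamma$ between the corresponding vertices. Balls of bounded radius contain boundedly many cells, so this gives a bounded chain in $\Gamma$. Replace it by a chain in $A$, and correct the boundary with the chosen paths in $Z$.
\end{proof}

Let $\mu$ be a $0$--chain on $\partial Y$. A map $\phi:\partial Y\to\mathbb R/\mathbb Z$ \emph{counts $\mu$ with error $L$} if
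$$\Big|\int_\alpha d\phi-\mu(\alpha)\Big|\leq L$$
for every positively directed path $\alpha$ in $\partial Y$. Here $\mu(\alpha)$ is the sum of the coefficients of the points passed by $\alpha$, with multiplicity. The path may go around a component any number of times. We use the same term for maps to an oriented closed geodesic.

\begin{lemma}\label{lem:extend}
Let $\mu$ be a $0$--chain on $\partial Z$ which is the boundary of a bounded $1$--chain in $Z$. If $\phi:\partial Z\to\mathbb R/\mathbb Z$ has bounded Lipschitz constant and counts $\mu$ with bounded error, then $\phi$ extends over $Z$ with bounded Lipschitz constant.
\end{lemma}

\begin{proof}
Triangulate $Z$. Make the $1$--chain transverse to the edges, moving its endpoints into adjacent boundary edges. Its intersection numbers with the edges form a bounded integral cocycle. This cocycle defines a map $\psi:Z\to\mathbb R/\mathbb Z$ which is affine on triangles. With the appropriate sign, $\psi$ counts $\mu$ on $\partial Z$ with bounded error.

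The integral of $d(\phi-\psi)$ along every path in $\partial Z$ is therefore bounded. So $\phi-\psi$ lifts to a bounded Lipschitz real function on $\partial Z$. Extend this function by cutting it off in a collar, and add it to $\psi$.
\end{proof}

\section{Families of maps}

To glue two maps along a separating curve, we have to make their degrees agree locally. We therefore construct maps whose degree can be adjusted one unit at a time.

\begin{definition}
Let $\Sigma$ be a hyperbolic surface with geodesic boundary components $\gamma_1,\dots,\gamma_b$, where $b\geq0$. Let $Y$ be a surface whose boundary components are labelled by $1,\dots,b$. An $L$--family from $Y$ to $\Sigma$ consists of:
\begin{enumerate}
\item a finite set $U$ of units, and points $x_i(u)\in\partial_iY$ for $u\in U$, called the feet of $u$;
\item for every $U'\subset U$, an $L$--Lipschitz map $Y\to\Sigma$ of degree $|U'|$ which sends $\partial_iY$ to $\gamma_i$ and counts $\sum_{u\in U'}x_i(u)$ there with error $L$.
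\end{enumerate}
If $Y=Y(G)$, the family is anchored if the units are assigned disjoint sets of $|\chi(\Sigma)|$ edges of $G$, called anchors, so that the anchor and the feet of each unit together have diameter at most $L$.
\end{definition}

In an anchored family, a ball of bounded radius contains boundedly many feet.

\begin{lemma}\label{lem:pants}
Let $Y$ have boundary labels $1,2,3$ and contain a set $U$ of disjoint crosses. Then there is a family from $Y$ to any given hyperbolic pair of pants $P$, with bounded constant, whose units are the crosses. The feet of a unit are endpoints of its cross.
\end{lemma}

\begin{proof}
The seams cut $P$ into two hexagons $H$ and $H'$, exchanged by a reflection $\sigma$ which fixes the seams. Identify $H$ with a convex Euclidean hexagon.

Deleting one or the other arm of label $3$ from a cross gives tripods with both cyclic orders of the labels. Choose the order opposite to that of $H$. Neighbourhoods of these tripods are disjoint hexagons $H_u$ with alternate sides on $\partial Y$. Take a triangulation of bounded geometry in which they are subcomplexes.

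Map each $H_u$ onto $H$ by an orientation reversing piecewise linear homeomorphism which respects the labelled sides. Send the other vertices of $\partial_iY$ into the side $H\cap\gamma_i$, send the remaining vertices anywhere in $H$, and extend affinely. This gives a map of degree zero whose boundary values count the zero chain.

For $u\in U'$, compose the map on $H_u$ with $\sigma$. It remains continuous, and its degree increases by one. The side of $H_u$ with label $i$ used to run backwards along one half of $\gamma_i$, and now runs forwards along the other half. This adds one full turn at the foot $x_i(u)$.
\end{proof}

\begin{prop}\label{prop:family}
Let $\Sigma$ have genus $j$ and $b$ boundary components, where $b=1$ and $j\geq1$, or $b=2$ and $j=1$, or $b=0$ and $j\geq2$. Put $p=|\chi(\Sigma)|$. For every $\delta>0$ there is $\eta>0$, and for every $K$ there is then $L$, with the following property.

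If $G$ is a $K$--bounded ribbon graph of type $b$ with $v+f\leq\eta e$, there is an anchored $L$--family from $Y(G)$ to $\Sigma$ with at least $(1-\delta)e/p$ units.
\end{prop}

\noindent\textbf{Remark.} The induction below uses that $\eta$ does not depend on $K$.
\medskip

The proof is by induction on $p$ and occupies the rest of this section. Write $Y=Y(G)$. On the component of an isolated vertex we use a constant map, so we may assume that there is no such vertex.

\subsection{The one-holed torus}

Let $p=1$. Cutting $\Sigma$ along a nonseparating simple closed geodesic $a$ gives a pair of pants. Label its two new boundary components by $2$ and $3$. We construct a conducting subsurface $Z\subset Y$, with boundary components labelled $2$ or $3$, whose complement contains almost $e$ disjoint crosses.

Let $A\subset E$ be given by Lemma \ref{lem:flow}, so $|A|\leq4v$. Apply Lemma \ref{lem:dual} to $F=E\setminus A$. We get a graph $G^*$ of type $2$ with at most $2e$ edges and at most
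$$w=2e/T+f$$
vertices. The closure $Z_0$ of $Y\setminus Y(G^*)$ is a thickening of $(V,A)$, and its boundary has label $2$. We start with $Z=Z_0$. In this subsection, bands and vertex disks are those of $G^*$.

On each face of label $1$, discard at least one band, and at least one among any $T$ consecutive bands. Every band has exactly one side of label $1$, so it suffices to discard $w$ bands. The remaining copies of edges of $F$ are called \emph{free}. We enlarge $Z$ while keeping the following structure.

\begin{enumerate}
\item Each vertex disk contains at most one \emph{room}. A room is a polygon in the closure of $Y\setminus Z$ whose sides are alternately proper arcs, called \emph{gates}, and boundary arcs of label $1$ or $2$. No gate has label $1$ at both ends.
\item Free bands miss the interior of $Z$. Each end of a free band is either a gate of a room or is \emph{finished}. A finished end is joined to the boundary of label $3$ by an arc in its vertex disk. These arcs are disjoint, and they miss the rooms and the interior of $Z$.
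\end{enumerate}

Initially the rooms are the vertex disks. We use two operations.

\textbf{Adding a finger.} Suppose that a free band has one end finished and the other at a room. Push a finger out of the boundary of label $3$, along the arc of the finished end and the core of the band, into the room. The band is no longer free. Abolish the room, and finish the other ends of free bands at it by joining them to the finger.

\textbf{Adding a circle.} Consider the graph whose vertices are the rooms and whose edges are the free bands with both ends at rooms. An oriented cycle in this graph gives a simple closed curve $C$ crossing each of its rooms once. Add a thin annulus around $C$ to $Z$, with label $2$ on the left and label $3$ on the right. The bands of the cycle are no longer free. In each room crossed by $C$, finish the ends of free bands on the right by joining them to the annulus.

The part on the left is a polygon as in (1), with a side $s$ on the annulus. If it is a quadrilateral whose side opposite to $s$ has label $1$, we say that $C$ \emph{follows the face} there, and we abolish the room. Otherwise, start at $s$ and walk around the polygon past the half gate through which $C$ entered. By (1), one of the next two boundary sides has label $2$ and is different from $s$. Join $s$ to this side by a thin \emph{bridge}, and add the bridge to $Z$. Apart from the half gate, the bridge cuts off at most one gate. If this gate belongs to a free band, discard that band. The other part of the polygon is the new room.

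A bridge joins label $2$ to label $2$. So every component of $\partial Z$ still has a single label, and (1) and (2) persist. By the initial choice of discarded bands, $C$ cannot follow the face at $T$ consecutive rooms, or at all of its rooms. Hence every point of the annulus is within bounded distance, along $C$, of a bridge to the earlier part of $Z$.

We apply these operations in $k$ rounds. Let $m$ be the number of ends of free bands which are at rooms. Initially $m\leq2e$.

\textbf{Case 1.} The rooms at which a finger can be added carry at least $m/4$ of these ends. Add one finger at each of them. The new value of $m$ is at most $3m/4$.

\textbf{Case 2.} Otherwise, fewer than $m/4$ free bands have exactly one end at a room. So at least $3m/8$ have both ends at rooms. Choose a maximal family of vertex-disjoint cycles in the graph of rooms, allowing cycles of length one or two. The rooms missed by these cycles span a forest, which has at most $w$ edges. Thus the rooms on the cycles carry at least $3m/8-w$ ends. Orient each cycle so that at least as many of these ends lie on its right as on its left, and add the circles.

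In both cases the new value of $m$ is at most $13m/16+w/2$. After $k$ rounds,
$$m\leq2e(13/16)^k+3w.$$
In each round at most $2w$ bands cease to be free. The number of free bands with both ends finished is therefore at least
$$e-4v-(2k+4)w-2e(13/16)^k.$$
Choose $k$, then $T$ and $\eta$, depending only on $\delta$, so that this is at least $(1-\delta)e$.

Each such band gives a cross, made of its cocore and of its core extended by the two finishing arcs. These crosses are disjoint. Each round has added boundedly many arcs to each cell, so Lemma \ref{lem:pants} gives a family from the closure of $Y\setminus Z$ to the pair of pants. Anchor each unit at the edge of $G$ of which its band is a copy.

It remains to extend the maps over $Z$. By induction on the rounds, every point of $Z$ is joined to $Z_0$ by a path of bounded length in $Z$. Lemma \ref{lem:conduct}, with $\Gamma=G$, shows that $Z$ conducts. The two new cuffs induce opposite orientations on $a$. So the map for $U'$, regarded as a map to $\Sigma$, counts
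$$\mu=\pm\sum_{u\in U'}\big(x_2(u)-x_3(u)\big)$$
on $\partial Z$. Paths in the crosses show that $\mu$ is the boundary of a bounded chain in $Y$, and hence of one in $Z$. Lemma \ref{lem:extend} extends the map over $Z$ with values in $a$. The resulting map has degree $|U'|$, as one sees at a point outside $a$. This proves the case $p=1$.

\subsection{Separating curves}

Let $p\geq2$. Cut $\Sigma$ along a separating simple closed geodesic $\gamma$ into $\Sigma_0$ and $\Sigma_1$, with $\partial\Sigma\subset\Sigma_1$, as in the following table. An entry gives the genus and the number of boundary components.
$$
\begin{array}{c|cc}
\Sigma&\Sigma_0&\Sigma_1\\ \hline
(j,0)&(j-1,1)&(1,1)\\
(j,1)&(j-1,1)&(1,2)\\
(1,2)&(1,1)&(0,3)
\end{array}
$$
Put $p_i=|\chi(\Sigma_i)|$, so that $p=p_0+p_1$, and put $\theta=1/T+T\eta$. The constants in $O(\cdot)$ below depend only on $p$.

Apply Lemma \ref{lem:partition}. The numbers of loops, of blocks, and of edges outside the blocks are all $O(\theta e)$. For a block $Q$, the number $|Q|/p$ is a weighted mean of the two numbers in (3). Hence
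\begin{equation}\label{eq:block}
\Big|\frac{|Q\cap E_i|}{p_i}-\frac{|Q|}{p}\Big|\leq3.
\end{equation}
Summing over the blocks gives $|E_i|=p_ie/p+O(\theta e)$.

At each edge of $G$, join the two strands of the loops of $E_0$ by an arc in the band, called a \emph{rung}. The loops and the rungs form a trivalent graph $\Gamma\subset Y$ with $2e$ vertices. Its complement consists of disks of bounded size and a collar of $\partial Y$. So its inclusion is a quasi-isometry with bounded constants.

Divide the vertices of each loop into paths with at most $T$ vertices, using $O(\theta e)$ paths in total. Contract these paths, and apply Lemma \ref{lem:flow} to the quotient graph. Let $J\subset E$ be the set of edges whose rungs are selected. Then $|J|=O(\theta e)$.

Every bounded chain in $\Gamma$ has the same boundary as a bounded chain in the union of the loops and the selected rungs. Indeed, replace its image in the quotient by a chain on the selected edges, and lift this chain. The error in the boundary is bounded and has total coefficient zero on each contracted path. It can therefore be corrected within these paths.

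Put
$$Y_0=N(E_0\setminus J),\qquad Y_1=N^*(E_1\setminus J),$$
and let $Z$ be the closure of their complement. It is a regular neighbourhood of the loops and the selected rungs. It conducts by Lemma \ref{lem:conduct}. It has at most two boundary components for each loop and one more for each selected rung, so $O(\theta e)$ in total.

Now $Y_0=Y(G_0)$ for the graph $G_0=(V,E_0\setminus J)$ of type $1$. If $b<2$, Lemma \ref{lem:dual} gives $Y_1=Y(G_1)$ with $G_1$ of type $b+1$. These graphs have bounded degrees and satisfy
$$v(G_i)+f(G_i)=O(\theta e),\qquad e(G_i)=p_ie/p+O(\theta e).$$
If $\theta$ is small in terms of $\Sigma$ and $\delta$, the induction hypothesis applies to them with $\delta/4$ in place of $\delta$. If $b=2$, we use Lemmas \ref{lem:dual} and \ref{lem:pants} for $Y_1$ instead, and anchor each cross at its edge.

In all cases we get families from $Y_i$ to $\Sigma_i$. Discard the units whose anchors contain an additional edge of Lemma \ref{lem:dual} or an edge outside the blocks. The remaining sets of units satisfy
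$$|U_i|\geq(1-\delta/4)e/p-O(\theta e),$$
and we regard their anchors as subsets of $E_i$.

The anchors of any $n$ units of $U_i$ contain $np_i$ distinct edges. By Hall's theorem, we can assign each unit to a block meeting its anchor so that a block $Q$ receives $n_i(Q)\leq\lceil|Q\cap E_i|/p_i\rceil$ units of $U_i$. By \eqref{eq:block}, $n_i(Q)\leq|Q|/p+4$. In the block $Q$ form
$$\min\big\{n_0(Q),\,n_1(Q),\,\lfloor|Q|/p\rfloor\big\}\ \geq\ n_0(Q)+n_1(Q)-|Q|/p-9$$
disjoint pairs, each consisting of a unit of $U_0$ and a unit of $U_1$.

These pairs are the units of our family. Anchor each pair at $p$ edges of its block, using disjoint sets, and give it the feet of its second member on $\partial Y$. The number of pairs is at least
$$|U_0|+|U_1|-e/p-O(\theta e)\ \geq\ (1-\delta/2)e/p-O(\theta e).$$
Choose $T$ and then $\eta$ so that $\theta$ is small enough for the induction and this number is at least $(1-\delta)e/p$. These choices do not involve $K$.

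Given a set $U'$ of pairs, take the maps $Y_0\to\Sigma_0$ and $Y_1\to\Sigma_1$ given by their first and second members. The surfaces $\Sigma_0$ and $\Sigma_1$ induce opposite orientations on $\gamma$. So on $\partial Z$ these maps count, up to sign, the sum of the differences of the two feet of each pair.

Those two feet are at bounded distance in $Y$, and a ball of bounded radius contains boundedly many feet. The sum is therefore the boundary of a bounded chain in $Y$, and hence of one in $Z$. Lemma \ref{lem:extend} extends the maps over $Z$ with values in $\gamma$. The resulting map has degree $|U'|$, as one sees at an interior point of $\Sigma_0$. Its boundary values are those of the map on $Y_1$. This completes the proof of Proposition \ref{prop:family}. \qed

\section{Maps from hyperbolic surfaces}

\subsection{Almost maximal degree}

\begin{theorem}\label{thm:main}
Let $S$ be a closed oriented hyperbolic surface of genus $h$, and let $\epsilon>0$ and $0<\delta<1$. There is $L$ such that, for every $g\geq2$, every $X\in\mathcal M_g^\epsilon$ and every integer $d$ with
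$$|d|\leq(1-\delta)\frac{g-1}{h-1},$$
there is an $L$--Lipschitz map $X\to S$ of degree $d$.
\end{theorem}

\begin{proof}
Composing with an orientation reversing diffeomorphism of $S$, we may assume that $d\geq0$. Let $\eta$ be given by Proposition \ref{prop:family} for $\Sigma=S$.

Take a Delaunay triangulation of a maximal separated set in $X$, at a sufficiently small scale depending on $\epsilon$. It has at most $K_0g$ cells and degrees at most $K_0$, and its equilateral metric is $K_0$--bi-Lipschitz to $X$. Here $K_0$ depends only on $\epsilon$.

Contract a spanning forest of the $1$--skeleton given by Lemma \ref{lem:forest}. Then apply the lemma to the dual graph of the contracted decomposition, and delete the edges dual to the resulting forest. The faces remain disks. We obtain a ribbon graph $G$ of type $0$ with
$$v+f\leq2K_0g/T+2,\qquad e=2g-2+v+f.$$
It is $K$--bounded with $K=K(K_0,T)$. Its vertex disks and caps come from trees of bounded size, so $Y(G)$ is bi-Lipschitz to $X$ with a constant depending only on $K_0$ and $T$.

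Choose $T$ and $g_0$ so that $v+f\leq\eta e$ whenever $g\geq g_0$. Proposition \ref{prop:family} then gives a family with at least
$$(1-\delta)\frac{e}{2h-2}\geq(1-\delta)\frac{g-1}{h-1}$$
units. Any $d$ of them give the required map.

For $g<g_0$, a map of degree $d\geq1$ is obtained by collapsing handles until the genus is $d(h-1)+1$ and then covering $S$. By Mumford's compactness theorem \cite{Mu}, the surfaces of $\mathcal M_g^\epsilon$ are uniformly bi-Lipschitz to each other. There are only finitely many pairs $(g,d)$ to consider, so one constant $L$ suffices.
\end{proof}

\noindent\textbf{Remark.} The hypothesis on the systole cannot be dropped. Suppose that $X$ has a pants decomposition whose cuffs are shorter than $\mathrm{sys}(S)/L$. An $L$--Lipschitz map sends all cuffs to null-homotopic loops. The induced homomorphism of fundamental groups then factors through a free group, and the degree is zero.

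\subsection{The simplicial norm}

Let $M$ be a closed connected Riemannian manifold. Let $\alpha\in H_2(M;\mathbb Q)$ be a nonzero class, with simplicial norm $\|\alpha\|$ \cite{Gr1}. Write $D_L(X,\alpha)$ for the largest integer $d$ such that $d\alpha$ is represented by an $L$--Lipschitz map $X\to M$.

\begin{corollary}\label{cor:norm}
For every $\epsilon>0$ and every sequence $X_n\in\mathcal M_{g_n}^\epsilon$ with $g_n\to\infty$,
$$\lim_{L\to\infty}\ \liminf_{n\to\infty}\ \frac{D_L(X_n,\alpha)}{4g_n-4}=\frac1{\|\alpha\|},$$
where $1/0=\infty$.
\end{corollary}

\begin{proof}
The simplicial volume of $X_n$ is $4g_n-4$, so $D_L(X_n,\alpha)\|\alpha\|\leq4g_n-4$. This gives one inequality.

Conversely, $\|\alpha\|$ is the infimum of $(4h-4)/k$ over smooth maps $S\to M$ representing $k\alpha$, with $k\geq1$ and $S$ of genus $h\geq2$; see \cite{BG}. We may take $S$ connected, because joining large connected covers of the components by tubes changes the ratio arbitrarily little. Fix such a map and a hyperbolic metric on $S$, and compose with the maps of Theorem \ref{thm:main}. For large $L$, the lower limit is at least $(1-\delta)k/(4h-4)$. Since $\delta$ and $S$ are arbitrary, the other inequality follows.
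\end{proof}

\end{document}
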